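\documentclass[12pt,oneside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\db}{\overline\partial}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}
\title{Holomorphic models for the $L^2$ and $L^p$ Dolbeault complexes\\ of a variation of Hodge structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a compact K\"ahler manifold of dimension $n$ and $D=D_1\cup\dots\cup D_m$ a simple normal crossing divisor, with at most $r$ components through any point. Give $M=X\setminus D$ a Poincar\'e-like K\"ahler metric. Let $\mathbf H$ be a polarized real variation of Hodge structure on $M$ with unipotent local monodromies. The Hodge bundles of its canonical extension form a logarithmic Higgs bundle $(E,\theta)$ on $X$, which carries the Hodge metric over $M$. General tame harmonic bundles are treated in the Appendix.

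For $1<p<\infty$, let $\cA_{(p)}$ be the complex of fine sheaves of $E$-valued forms which are locally $L^p$ on $X$ together with their images under $D''=\db+\theta$. Write $H^*_{(p)}$ for the cohomology of its global sections. The holomorphic forms make up a subcomplex $\Omega_{(p)}$, so we have an inclusion
\[
(*)\qquad\qquad \Omega_{(2)}\hookrightarrow\cA_{(2)} .
\]
Zucker \cite{Z} proved that $(*)$ is a quasi-isomorphism on curves. Theorem A of Jost--Yang--Zuo \cite{JYZ} asserts this in every dimension, and their Theorem B deduces that $\mathbb H^*(X,\Omega_{(2)})$ is the intersection cohomology $IH^*(X,\mathbf H)$. The same statement for harmonic bundles is Conjecture 2 of \cite{JYZ2}.

As stated, these assertions fail already for a family of elliptic curves over a surface (\S6). We shall enlarge $\Omega_{(2)}$ so that they become true in every dimension, extend them to the optimal range of exponents $p$, and determine exactly when $(*)$ itself is a quasi-isomorphism.

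For a nonempty $J\subset[m]=\{1,\dots,m\}$ put $D_J=\bigcap_{j\in J}D_j$. Let $W^J$ be the weight filtration of $\sum_{j\in J}\operatorname{Res}_{D_j}\theta$ on $E|_{D_J}$, centred at $0$. Extend it to $E\otimes\Omega_X^\bullet(\log D)|_{D_J}$ by giving weight $2$ to $dt_j/t_j$ for $j\in J$, where $t_j$ is a local equation of $D_j$, and weight $0$ to the other generators. Define the subcomplex
\[
\Omega_J=\{\alpha\in E\otimes\Omega_X^\bullet(\log D):\ \alpha|_{D_J}\text{ has weight }<2|J|/p\}.
\]
It turns out that $\Omega_{(p)}=\bigcap_J\Omega_J$. The remedy is to take this intersection in a derived sense.

For $i<j$ let $T_{ij}$ be the complex $\C e_{ij}\oplus\C e_{ji}\to\C f_{ij}$ in degrees $0,1$, with $de_{ij}=-de_{ji}=f_{ij}$. The monomials $e_\gamma$ of $\bigotimes_{i<j}T_{ij}$ are indexed by oriented graphs $\gamma$ on $[m]$: a factor $e_{ij}$ is an arrow $i\to j$, and a factor $f_{ij}$ is a missing arrow. Call a nonempty $J$ \emph{dominant} for $\gamma$ if $i\to j$ for all $i\in J$, $j\notin J$. The dominant sets form a chain, which can only shrink when an arrow is deleted. Hence
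\[
(**)\qquad\qquad \cC_{(p)}=\bigoplus_\gamma\ e_\gamma\otimes\bigcap_{J\text{ dominant for }\gamma}\Omega_J
\]
is a complex of coherent sheaves with the $\cO_X$-linear differential $d+\theta$. It contains $\bigcap_J\Omega_J$ by means of the cocycle $1=\bigotimes(e_{ij}+e_{ji})$.

Fix a smooth function $\chi$ on $\R$ with $\chi(u)+\chi(-u)=1$ and $\chi(u)=0$ for $u\le-1$. Let $\sigma_i$ be a section defining $D_i$, with $\|\sigma_i\|<1$, and put $\chi_{ij}=\chi\big(\log(\log\|\sigma_i\|/\log\|\sigma_j\|)\big)$. The substitution $e_{ij}\mapsto\chi_{ij}$, $f_{ij}\mapsto\db\chi_{ij}$ turns $e_\gamma$ into a form $\omega_\gamma$. Set $\Phi(e_\gamma\otimes\alpha)=\omega_\gamma\wedge\alpha$.

\begin{main}
Suppose that $p=2$, or that $2k/p\notin\mathbb Z$ for $k=1,\dots,r$. Then $\Phi:\cC_{(p)}\to\cA_{(p)}$ is an $\cO_X$-linear quasi-isomorphism extending the inclusion of $\Omega_{(p)}$.
\end{main}

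\begin{main}
If $|\frac1p-\frac12|<\frac1{2r}$, the inclusion between $\cA_{(p)}$ and $\cA_{(2)}$ is a quasi-isomorphism, and
\[
\mathbb H^*(X,\cC_{(p)})\simeq H^*_{(p)}\simeq IH^*(X,\mathbf H).
\]
The range is optimal: for every $r\ge2$ and every other $p\in(1,\infty)$ there is an example in which the natural map between $H^*_{(p)}$ and $H^*_{(2)}$ is not bijective.
\end{main}

Because $\Phi$ is explicit, it reduces the question about $(*)$ to linear algebra. For $x\in D_Z$ let $V=E_x$, and let $N_j$ ($j\in Z$) be the residues of $\theta$ at $x$. Let $K_Z=\bigoplus_{I\subset Z}V\zeta_I$ be their Koszul complex, with differential $\theta_Z=\sum N_j\zeta_j$. For $\emptyset\ne J\subset Z$ put
\[
K_{Z,J}=\bigoplus_{I\subset Z}W^J_{<2|J|/p-2|I\cap J|}\,\zeta_I,\qquad L_Z=\bigcap_JK_{Z,J}.
\]
Define $C_Z\supset L_Z$ by formula $(**)$, using graphs on $Z$ and the complexes $K_{Z,J}$.

\begin{main}
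Let $p$ be as in Theorem A. The inclusion $\Omega_{(p)}\to\cA_{(p)}$ is a quasi-isomorphism if and only if $L_Z\to C_Z$ is one for all $Z$ and all $x\in D_Z$. In particular:

\emph{(i)} Let $n=p=2$. At a point $x\in D_1\cap D_2$ put
\[
q(a,b,c)=\dim W^{12}_c/(W^{12}_c\cap W^1_a+W^{12}_c\cap W^2_b),
\]
\[
\nu(x)=q(0,0,1)-q(-2,0,-1)-q(0,-2,-1)+q(-2,-2,-3),
\]
and likewise at the other crossing points. Then $\nu(x)\ge0$, and the cone of $(*)$ is $\bigoplus_x\C_x^{\nu(x)}[-1]$. So $\mathbb H^*(X,\Omega_{(2)})\simeq IH^*(X,\mathbf H)$ if and only if all $\nu(x)$ vanish.

\emph{(ii)} Let $\mathbf H$ have Hodge types $(1,0)$, $(0,1)$. Then $(*)$ is a quasi-isomorphism if and only if $\rk\sum_{j\in Z}N_j=\sum_{j\in Z}\rk N_j$ on every $D_Z$. For $\frac{2r}{r+1}<p<2$, the inclusion $\Omega_{(p)}\to\cA_{(p)}$ is always a quasi-isomorphism.

\emph{(iii)} If at each point the $N_j$ belong to mutually commuting $\mathfrak{sl}_2$-triples, then $(*)$ is a quasi-isomorphism.
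\end{main}

The answer becomes simple once the compactification is allowed to vary. A \emph{model} is a modification $X'\to X$ which is an isomorphism over $M$ and has simple normal crossing boundary. We say that a property holds \emph{eventually} if it holds on all models dominating some fixed model.

\begin{main}
Suppose that some local monodromy is nontrivial. If $n\ge3$, then $(*)$ eventually fails to be a quasi-isomorphism. If $n=2$, it is eventually a quasi-isomorphism when all $N_i$, and all $N_i+N_j$ at crossing points, have only Jordan blocks of odd size; otherwise it eventually fails to be one.
\end{main}

\noindent{\bf Remark.} The $L^2$ de Rham complex was identified with the intersection complex by Cattani--Kaplan--Schmid \cite{CKS2} and Kashiwara--Kawai \cite{KK3}. We use this theorem, as well as their idea of separating the regions where the logarithms $\log|t_j|$ have different sizes. The note \cite{KK1}, referring to \cite{CK2}, already warns that Zucker's holomorphic Poincar\'e lemma for the de Rham complex does not persist in higher dimension.

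The closest positive result is due to Mochizuki \cite{M2}. Extending an announcement of Kashiwara--Kawai \cite{KK2}, he shows that the $L^2$ complex of a tame harmonic bundle is isomorphic in the derived category to a complex coming from its twistor $\mathcal D$-module. So the existence of \emph{some} holomorphic model at $p=2$ is known. What we add is the model $(**)$ with a direct map, the exponents $p\ne2$ with their sharp range, and Theorems C and D.

The use of Fourier series comes from \cite{Z,JYZ}. Weight truncation as a description of intersection complexes appears in \cite{GHM,Mo}, and the dependence of $L^p$ cohomology on $p$ was studied for cones and horns in \cite{Y}. We do not treat wild harmonic bundles.

\medskip
In \S2 we collect the facts we quote. In \S3 we construct a frame of $E$ in which the residues are constant and the norm is known on a whole polydisc. The complex $(**)$ is analysed in \S4. Theorems A and B are proved in \S5, and Theorems C and D in \S6. The Appendix extends Theorem A and the first assertion of Theorem B to all tame harmonic bundles.

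\section{Variations of Hodge structure and the Hodge norm}

Fix $x\in X$ and number the components so that $D_1,\dots,D_\ell$ are those through $x$. Take a small polydisc $U$ centred at $x$, with coordinates $(t_1,\dots,t_\ell,s)$ and $D_j=\{t_j=0\}$. Put
\[
y_j=-\log|t_j|\ge1,\qquad u_j=\log y_j,\qquad \zeta_j=dt_j/t_j,
\]
and set $y_j=1$, $u_j=0$ for $j>\ell$. Then $|\zeta_j|\asymp y_j$, and the volume form is comparable to $e^{-\sum u_j}\,du\,d\arg t\,d\mathrm{vol}(s)$.

Trivialize the canonical extension as $\cO_U\otimes V$, with $\nabla=d+\sum N_j\zeta_j$ for constant commuting nilpotent $N_j$. Let $W^J$ be the weight filtration of $\sum_{j\in J}N_j$. Proposition \ref{frame} will reconcile this notation with that of \S1.

\medskip\noindent{\bf (H1)} \cite{S,CK1,CKS1}. The Hodge filtration $F$ extends by subbundles. At each $x'\in U$ it is the Hodge filtration of a mixed Hodge structure for which the $N_j$ with $t_j(x')=0$ have type $(-1,-1)$. The filtration $W^J$ is the weight filtration of every $\sum_{j\in J}c_jN_j$ with $c_j>0$. It is lowered by $2$ by $N_j$ for $j\in J$, and preserved by the other $N_j$. For a chain of sets $J$, the $W^J$ have a common adapted basis.

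\medskip
Let $Z\subset[\ell]$. Each $u\in[0,\infty)^Z$ is uniquely $\sum_Ja_J1_J$, where $1_J$ is the indicator vector of $J$, $a_J\ge0$, and the $J$ with $a_J>0$ form a chain. Explicitly,
\[
a_J=\max\Big(0,\ \min_{j\in J}u_j-\max_{j\in Z\setminus J}u_j\Big),\qquad \sum_ju_j=\sum_J|J|a_J,
\]
an empty maximum being $0$. Thus the orthant is divided into chambers indexed by maximal chains. On each chamber choose an adapted basis of $V$, with weights $w_J(v)$, and put $w_J(v\zeta_I)=w_J(v)+2|I\cap J|$. Define a norm on $K_Z$ by declaring the vectors $\kappa=v\zeta_I$ orthogonal, with
\begin{equation}\label{norm}
|\kappa|_u=\exp\Big(\tfrac12\sum_Ja_J\,w_J(\kappa)\Big).
\end{equation}
A change of adapted basis preserves the filtrations, so it alters this norm by a bounded factor. A segment meets boundedly many chambers, so
\begin{equation}\label{slow}
|\kappa|_{u'}\le Ce^{C|u-u'|}\,|\kappa|_u .
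\end{equation}
Consequently, for any chain and any basis adapted to it, (\ref{norm}) holds up to bounded factors wherever the $a_J$ outside that chain are bounded. The operator $\theta_Z$ is bounded, since it preserves all the filtrations.

\medskip\noindent{\bf (H2)} \cite[Theorem 5.21]{CKS1}, \cite[\S3.4]{K}. Near $x$, the Hodge norm on $\cO_U\otimes V$ is comparable to $|\cdot|_u$, taken with $Z=[\ell]$.

\medskip\noindent{\bf (H3)} \cite{CKS2,KK3}. The $L^2$ de Rham complex is the intersection complex; this is a local statement. At a point lying on exactly the $D_j$ with $j\in Z$, its cohomology is that of
\[
\Pi_Z=\bigoplus_{I\subset Z}\Big(\prod_{i\in I}N_i\Big)V\,\zeta_I\subset K_Z .
\]

\section{An adapted frame for the Hodge bundles}

\begin{lem}\label{bdd}
Let $g$ be a holomorphic endomorphism of $\cO_U\otimes V$, or of the logarithmic forms with values in it. If $g$ preserves $W^J$ along $D_J$ for every $J$, then $g$ is bounded for $|\cdot|_u$ near $x$.
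\end{lem}

\begin{proof}
Work on the chamber $u_1\ge\dots\ge u_\ell$, and consider the matrix entry of $g$ from a basis vector $\kappa$ to a basis vector $\kappa'$. If $w_{[k]}(\kappa')\le w_{[k]}(\kappa)$ for all $k$, then $|\kappa'|_u\le|\kappa|_u$. Otherwise let $k$ be the first index where this fails. Then $|\kappa'|_u/|\kappa|_u\le y_k^C$. The entry vanishes on $D_{[k]}$, so it is $O(\max_{i\le k}|t_i|)=O(e^{-y_k})$.
\end{proof}

\begin{lem}\label{ext}
For $Z\subset[\ell]$ let $\cY_Z$ be a holomorphic affine subbundle of a fixed vector bundle restricted to $D_Z$, where $D_\emptyset=U$. Suppose $\cY_{Z'}\subset\cY_Z|_{D_{Z'}}$ for $Z\subset Z'$. Then any point of $\cY_{[\ell]}$ over $x$ extends to a germ of holomorphic section which lies in $\cY_Z$ along $D_Z$ for every $Z$.
\end{lem}

\begin{proof}
Use descending induction on $Z$. After trivializing $\cY_Z$, we must extend compatible holomorphic functions from the coordinate hyperplanes $D_{Z\cup\{j\}}$ to $D_Z$. Inclusion--exclusion does this.
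\end{proof}

\begin{prop}\label{frame}
Near $x$ there is a holomorphic trivialization $E=\cO\otimes V$ in which $\operatorname{Res}_{D_j}\theta=N_j$ for all $j\le\ell$ and the Hodge norm is comparable to $|\cdot|_u$. Moreover $\theta$ is bounded.
\end{prop}

\begin{proof}
For $x'\in D_Z$ let $\cY_Z(x')$ be the affine space of $Y\in\End V$ such that
\[
(Y-i)F^i_{x'}\subset F^{i+1}_{x'}\ \text{ for all }i,\qquad [Y,N_j]=-N_j\ \text{ for }j\in Z .
\]
It is nonempty, by Deligne's splitting of the mixed Hodge structure at $x'$. Its direction is $F^1_{x'}\mathfrak z$, where $\mathfrak z$ is the kernel of
\[
\operatorname{ad}=(\operatorname{ad}N_j)_{j\in Z}:\End V\to(\End V)^Z .
\]
This map is strict for $F$, so $\dim\Gr^i_F\mathfrak z=\dim\ker\Gr^i_F(\operatorname{ad})$. These numbers are upper semicontinuous in $x'$, and their sum $\dim\mathfrak z$ is constant. Hence each is constant, and $\cY_Z$ is an affine subbundle.

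Let $Y$ be a section given by Lemma \ref{ext}. Its eigenspaces split $F$, and so identify $E$ with $\cO\otimes V$. Along $D_j$ the operator $N_j$ lowers the eigenvalue by one, so the residue of $\theta$ becomes $N_j$.

Along $D_J$, conjugation by $e^{\tau Y}$ rescales $\sum_{j\in J}N_j$, so $Y$ preserves $W^J$. By Lemma \ref{bdd} the eigenprojectors of $Y$ are bounded. The direct sum of the quotient norms on the $\Gr^i_F$ is therefore comparable to the norm in (H2).

Finally, the coefficients of $\theta$ commute with each other. So $\theta$ preserves $W^J$ on forms along $D_J$, and Lemma \ref{bdd} shows that it is bounded.
\end{proof}

From now on we use this frame and the norm $|\cdot|_u$, which is invariant under rotations of the $t_j$.

\section{The holomorphic Dolbeault complex and its enlargement}

For $Z\subset[\ell]$ let $\cO^Z$ be the space of holomorphic germs at $x$ which are independent of $t_j$ for $j\in Z$ and divisible by $t_j$ for $j\in[\ell]\setminus Z$. Then $\cO_x=\bigoplus_Z\cO^Z$. Let $\Lambda^Z$ be the exterior algebra on the $\zeta_j$ with $j\in[\ell]\setminus Z$ and the $ds_k$. Proposition \ref{frame} gives
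\begin{equation}\label{dec}
\cC_{(p),x}=\bigoplus_Z\cO^Z\otimes\widetilde C_Z\otimes\Lambda^Z,\qquad \widetilde C_Z=\bigoplus_{\gamma\text{ on }[m]}e_\gamma\otimes K_{Z,\gamma},
\end{equation}
where $K_{Z,\gamma}$ is the intersection of the $K_{Z,J}$ over the dominant $J\subset Z$. For $Z=\emptyset$ we put $K_Z=L_Z=C_Z=V$.

The differential maps the summand $Z$ into summands $Z'\subset Z$. Filter first by $|Z|$ and then by the degree in $\Lambda^Z$. The induced differential on the summand $Z$ is $d+\theta_Z$.

\begin{lem}\label{red}
For each pair not contained in $Z$, choose an arrow whose head is outside $Z$. Discarding the graphs which do not contain all these arrows gives a quasi-isomorphism $\widetilde C_Z\to C_Z$.
\end{lem}

\begin{proof}
Treat the pairs one at a time, and let $i\to j$ be the chosen arrow. The kernel consists of the terms containing $e_{ji}$ or $f_{ij}$. Since $j\notin Z$, deleting the arrow $j\to i$ does not change which subsets of $Z$ are dominant. So the kernel is the cone of an isomorphism.
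\end{proof}

Call a family of smooth functions $(\chi_{ij})_{i\ne j}$ on $U\setminus D$ \emph{$Z$-admissible} if $\chi_{ij}+\chi_{ji}=1$, all $\chi_{ij}$ and $\db\chi_{ij}$ are bounded, and for $i\in Z$ the function $\chi_{ji}$ is supported where $y_i\le cy_j$, for some constant $c$. The family of \S1 and the family $\chi(u_i-u_j)$ are admissible for every $Z$.

\begin{lem}\label{int}
For a $Z$-admissible family, $\Phi$ maps $\cO^Z\otimes\widetilde C_Z\otimes\Lambda^Z$ into $L^p$. The maps defined by two such families are homotopic, by a homotopy made of multiplications by scalar forms.
\end{lem}

\begin{proof}
Let $\kappa\in K_{Z,\gamma}$. On the support of $\omega_\gamma$ we have $y_i\le cy_j$ whenever $i\in Z$ and $i\not\to j$. The factor from $\cO^Z$ absorbs any power of the $y_j$ with $j\notin Z$. By (\ref{slow}) we may therefore use the norm attached to $(u_j)_{j\in Z}$.

If $J\subset Z$ is not dominant, choose $i\in J$ and $j\notin J$ with $i\not\to j$. Then $a_J\le\log c$ if $j\in Z$, and $a_J\le u_j+\log c$ otherwise. If $J$ is dominant, the weights of $\kappa$ satisfy $\frac p2w_J<|J|$. So, up to powers of the $y_j$ with $j\notin Z$,
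\[
|\kappa|_u^p\,e^{-\sum_{j\in Z}u_j}\le Ce^{-\epsilon\sum_Ja_J}
\]
for some $\epsilon>0$. This is integrable.

To compare two families, change one pair at a time. On the factor $T_{ij}$ use the homotopy $f_{ij}\mapsto\chi_{ij}-\chi'_{ij}$. This function satisfies the same support conditions as $\db\chi_{ij}$, so the same estimate applies.
\end{proof}

Thus $\Phi$ is a morphism $\cC_{(p)}\to\cA_{(p)}$. Since $\Phi(1\otimes\alpha)=\alpha$, we get $\bigcap_J\Omega_J\subset\Omega_{(p)}$.

Conversely, each Laurent term $t^\mu\kappa(s)$ of a holomorphic $L^p$ form is $L^p$, by averaging over rotations. This forces $\mu\ge0$. If $\mu_j=0$ for all $j\in J$, integrate over a tube of bounded width around a ray in the direction $1_J$. By (\ref{norm}), $\kappa$ has $W^J$-weight less than $2|J|/p$. Hence $\Omega_{(p)}=\bigcap_J\Omega_J$, and it corresponds in (\ref{dec}) to the subcomplexes $L_Z$.

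\section{The $L^p$ $\db$-Poincar\'e lemma}

\subsection*{Rotation invariant forms}

Fix $Z$, and put $O_\rho=\{u\in\R^Z:\text{all }u_j>\rho\}$ and $\varphi=\sum_{j\in Z}u_j$. Let $B_Z(p,\beta)$ be the Banach complex of $K_Z$-valued forms $\phi$ on $O_\rho$ such that $e^{-\beta\varphi}|\phi|_u$ and $e^{-\beta\varphi}|d\phi|_u$ lie in $L^p(du)$. Its differential is $\delta=d+\theta_Z$.

Under $du_j\mapsto\db u_j=-\overline\zeta_j/2y_j$, the complex $B_Z(p,1/p)$ becomes the complex of rotation invariant $L^p$ forms in the variables $(t_j)_{j\in Z}$, with differential $\db+\theta_Z$. Increasing $\rho$ gives a homotopy equivalence: use translation along $1_Z$, which is bounded by (\ref{slow}).

Let $C_Z(\beta)$ be $C_Z$ with $2\beta|J|$ in place of $2|J|/p$. The functions $\chi(u_i-u_j)$ define $\Phi_Z:C_Z(\beta)\to B_Z(p,\beta)$. For a graph $\gamma$ on $Z$ put
\[
S_\gamma=\{u\in O_\rho:\ u_i<u_j+2\text{ whenever }i\not\to j\}.
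\]
Let $\Gamma$ be the simplicial cone spanned by the $1_J$ with $J$ dominant. The set $S_\gamma$ is convex and $S_\gamma+\Gamma\subset S_\gamma$. It lies within bounded distance of $\Gamma$, because $a_J<2$ on $S_\gamma$ for nondominant $J$.

\begin{lem}\label{hardy}
Let $\lambda$ be a linear function with $\lambda(1_J)\ne0$ for all dominant $J$. Consider the complex of scalar forms $\phi$ on $S_\gamma$ with $e^\lambda\phi,\ e^\lambda d\phi\in L^p$. If all $\lambda(1_J)<0$, its cohomology consists of the constants. Otherwise it is acyclic.
\end{lem}

\begin{proof}
Suppose $\lambda(1_J)>0$. Pull-back $\tau_a^*$ by the translation $a1_J$ has norm at most $e^{-a\lambda(1_J)}$. So $-\int_0^\infty\iota_{1_J}\tau_a^*\,da$ is a bounded contraction.

Suppose all $\lambda(1_J)<0$. Write $u=u'+u''$, with $u'$ in the span of $\Gamma$ and $u''$ in a fixed complement. Choose $b\in S_\gamma$ and a small open cube $Q$ about $0$ in the complement such that $S'=b+Q+\Gamma^\circ\subset S_\gamma$. For $b'$ deep in $\Gamma$ and small $\epsilon>0$, the map $g(u)=b+b'+u'+\epsilon u''$ sends $S_\gamma$ into $S'$, and moves its points a bounded distance. The straight homotopy from the identity to $g$ consists of invertible affine maps taking each of $S_\gamma$ and $S'$ into itself. Hence restriction to $S'$ is a homotopy equivalence.

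Now $S'$ is a product of bounded intervals and of half-lines with exponentially decreasing weights. In each variable, the primitive of $f(a)\,da$ with mean zero over a fixed bounded interval is a bounded operator, by Hardy's inequality. It gives a homotopy from the identity to the mean over that interval. Composing these homotopies proves the lemma.
\end{proof}

\begin{prop}\label{noncrit}
If $2\beta k\notin\mathbb Z$ for $1\le k\le|Z|$, then $\Phi_Z:C_Z(\beta)\to B_Z(p,\beta)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Filtering by the degree in the $\zeta_j$, we may drop $\theta_Z$. Write $B(O)$ for the analogue of $B_Z(p,\beta)$ on an open set $O$. In a basis adapted to the dominant chain, $B(S_\gamma)$ is a direct sum of complexes as in Lemma \ref{hardy}, with $\lambda(1_J)=w_J/2-\beta|J|$. So the constants $K_{Z,\gamma}\to B(S_\gamma)$ give a quasi-isomorphism. Therefore so does
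\[
C_Z(\beta)\to\check B:=\bigoplus_\gamma e_\gamma\otimes B(S_\gamma).
\]
For each pair $i,j$ and each open $O$, the Mayer--Vietoris sequence of $B$ for the cover of $O$ by $\{u_j<u_i+2\}$ and $\{u_i<u_j+2\}$ is exact, because $\chi(u_i-u_j)$ has bounded differential. Applying this to all pairs shows that $\phi\mapsto1\otimes\phi$ is a quasi-isomorphism $B(O_\rho)\to\check B$. Its left inverse $e_\gamma\otimes\phi\mapsto\omega_\gamma\wedge\phi$ is then a quasi-isomorphism too, and it restricts to $\Phi_Z$.
\end{proof}

The exponent $p=2$ is not covered by this argument. We reach it from both sides, with a decay estimate in the manner of Agmon \cite{A}.

\begin{prop}\label{crit}
The map $\Phi_Z:C_Z(\frac12)\to B_Z(2,\frac12)$ is a quasi-isomorphism, and so is $C_Z(\frac12)\to C_Z(\frac12+\epsilon)$ for small $\epsilon>0$. These complexes have the cohomology of $\Pi_Z$.
\end{prop}

\begin{proof}
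Write $B^\epsilon=B_Z(2,\frac12+\epsilon)$.

\emph{Step 1: the cohomology of $B^0$.} Consider the stalk of the $L^2$ de Rham complex at a point lying on exactly the $D_j$ with $j\in Z$. Contraction $\iota_j$ with $\partial/\partial\arg t_j$ is bounded, and
\[
\nabla\iota_j+\iota_j\nabla=\partial/\partial\arg t_j+\sqrt{-1}\,N_j .
\]
As $N_j$ is bounded and nilpotent, this operator has a bounded inverse on forms of mean zero in $\arg t_j$. So only the rotation invariant forms contribute. The variables along $D_Z$ are removed by the usual Poincar\'e lemma. In the basis $du_j,\zeta_j$, what remains is $\varinjlim_\rho B^0$. By (H3), $H^*(B^0)\simeq H^*(\Pi_Z)$. Call its total dimension $h$.

\emph{Step 2: an upper bound for nearby weights.} Since $B^0$ is a Hilbert complex with finite-dimensional cohomology, $\mathsf D=\delta+\delta^*$ is a self-adjoint Fredholm operator with kernel $H^*(B^0)$; see \cite{BL}. Multiplication by $e^{-\epsilon\varphi}$ identifies $B^\epsilon$ with $B^0$ equipped with the differential $\delta+\epsilon\,d\varphi\wedge$. This changes $\mathsf D$ by a bounded operator of norm $O(|\epsilon|)$. Hence $\dim H^*(B^\epsilon)\le h$ for small $|\epsilon|$.

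\emph{Step 3: decay of harmonic forms.} Choose a bounded set $O'\subset O_\rho$ such that restriction to $O'$ is injective on $\ker\mathsf D$. Then
\[
\|\eta\|\le C(\|\mathsf D\eta\|+\|\eta\|_{O'})
\]
on the domain of $\mathsf D$. Apply this to $\eta=f\psi$, where $\mathsf D\psi=0$ and $f=e^{\epsilon\min(\varphi,k)}$. We have $\|\mathsf D\eta\|\le C\epsilon\|\eta\|$. For small $\epsilon>0$ this term can be absorbed. Letting $k\to\infty$ gives $\psi\in B^{-\epsilon}$.

\emph{Step 4: comparison.} By Step 3, $H^*(B^{-\epsilon})\to H^*(B^0)$ is onto. Next suppose that $\psi\in\ker\mathsf D$ equals $\delta\eta$ with $\eta\in B^\epsilon$. Put $g_k=\chi(k-\varphi)$. Then
\[
0=\langle\delta(g_k\eta),\psi\rangle=\langle g_k\psi,\psi\rangle+\langle dg_k\wedge\eta,\psi\rangle\longrightarrow\|\psi\|^2,
\]
because $|\eta||\psi|$ is integrable by Step 3. So $H^*(B^0)\to H^*(B^\epsilon)$ is injective. By Step 2, both maps are isomorphisms.

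The weights are integers, so $C_Z(\frac12)=C_Z(\frac12-\epsilon)$. Proposition \ref{noncrit} for $\beta=\frac12\pm\epsilon$ completes the proof.
\end{proof}

\subsection*{Reduction to invariant forms}

Write forms in the basis built from $V$, $\zeta_j$, $\overline\zeta_j$, $ds_k$, $d\overline s_k$. For $\varepsilon\in\{-1,0,1\}^\ell$, let $A^\varepsilon\subset\cA_{(p),x}$ consist of the forms whose Fourier modes in $\arg t_j$ have sign $\varepsilon_j$. By M.~Riesz's theorem on the circle, $\cA_{(p),x}=\bigoplus A^\varepsilon$, and $\db$ preserves the summands.

Being holomorphic, $\theta$ does not lower any mode. Filter by $\sum\varepsilon_j$ and then by the degree in $\Lambda^Z$, where $Z=\{j:\varepsilon_j=0\}$. The induced differential on $A^\varepsilon$ is $\db+\theta_Z$.

Let $\cO^Z(B_Z)$ be defined like $\cO^Z$, but with values in $B_Z(p,1/p)$, in the limit $\rho\to\infty$.

\begin{lem}\label{fourier}
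For every $p\in(1,\infty)$, the complex $A^\varepsilon$ is acyclic if some $\varepsilon_j=-1$. Otherwise $\cO^Z(B_Z)\otimes\Lambda^Z\to A^\varepsilon$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
We may again drop $\theta_Z$. Fix $j\in[\ell]\setminus Z$ and write $t=t_j$, $y=y_j$. On the mode $k$, the operator $\overline t\,\partial/\partial\overline t$ acts as $-\frac12(\partial_y+k)$.

Let $P_\tau$ multiply the mode $k\ne0$ by $e^{-|k|\tau}$ and kill the mode $0$. It is convolution with the Poisson kernel minus one, so its norm on $L^p$ of the circle is at most $Ce^{-\tau}$. Let $\xi(y)$ be a cut-off which vanishes near the outer edge of the disc and equals $1$ on a smaller disc. Put
\[
Gf(y)=\begin{cases}
\ \ 2\int_{y'>y}P_{y'-y}f(y')\,dy'&\text{if }\varepsilon_j=-1,\\[2pt]
-2\int_{y'<y}\xi(y')P_{y-y'}f(y')\,dy'&\text{if }\varepsilon_j=1.
\end{cases}
\]
By (\ref{slow}), the norms and volume densities at $y$ and $y'$ differ by a factor at most $C(1+|y-y'|)^C$, uniformly in the other variables. So $G$ is bounded on $L^p$.

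Let $H_j$ be contraction with $\overline t\,\partial/\partial\overline t$ followed by $G$. On the smaller polydisc,
\[
\db H_j+H_j\db=1-R_j .
\]
Here $R_j=0$ if $\varepsilon_j=-1$. If $\varepsilon_j=1$, then $R_j$ kills the terms containing $\overline\zeta_j$, and acts on the others by $f\mapsto\int\xi'(y')P_{y-y'}f(y')\,dy'$. The result is holomorphic in $t$, and $R_j$ fixes the holomorphic $f$. These identities are checked mode by mode on smooth forms vanishing near $D$. Such forms are dense for the graph norm, by cutting off in the $u_j$ and mollifying. In each variable $s_k$, the Cauchy transform with a cut-off gives the same formula.

This proves the first assertion. For the second, the product of these operators $R$ is homotopic to the identity. It retracts $A^\varepsilon$ onto the forms which are holomorphic in the variables other than $(t_j)_{j\in Z}$ and contain none of their conjugate differentials. Such a form is a germ with values in $B_Z$, by Cauchy's formula averaged over annuli. Conversely, every element of $\cO^Z(B_Z)\otimes\Lambda^Z$ is $L^p$, by (\ref{slow}) and its divisibility by the $t_j$ with $j\notin Z$.
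\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{int} we may use the functions $\chi(u_i-u_j)$. Then $\Phi$ respects the filtrations, and sends the summand $Z$ of (\ref{dec}) to the summand $A^\varepsilon$ with $\varepsilon=0$ on $Z$ and $\varepsilon=1$ elsewhere. The remaining $A^\varepsilon$ are acyclic.

On this graded piece, use Lemma \ref{int} again. For each pair not contained in $Z$, replace $\chi_{ij}$ by $1$ when $i\to j$ is the arrow chosen in Lemma \ref{red}. The new family is $Z$-admissible and rotation invariant, and the map becomes
\[
\cO^Z\otimes\widetilde C_Z\otimes\Lambda^Z\to\cO^Z\otimes C_Z\otimes\Lambda^Z\xrightarrow{\ \Phi_Z\ }\cO^Z(B_Z)\otimes\Lambda^Z\to A^\varepsilon .
\]
The outer maps are quasi-isomorphisms by Lemmas \ref{red} and \ref{fourier}. The cone of $\Phi_Z$ is an exact complex of Banach spaces, by Propositions \ref{noncrit} and \ref{crit}. By the open mapping theorem, cocycles in it have primitives with a uniform bound. Applying this to each coefficient of a power series shows that the middle map is a quasi-isomorphism.
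\end{proof}

\begin{proof}[Proof of Theorem B]
In the stated range, $k-1<2k/p<k+1$ for $k\le r$, so Theorem A applies. If $p\ge2$, then $\cC_{(p)}=\cC_{(2)}$. If $p<2$, then $C_Z(1/p)=C_Z(\frac12+\epsilon)$, and $\cC_{(2)}\to\cC_{(p)}$ is a quasi-isomorphism by Proposition \ref{crit} and (\ref{dec}). This proves the first assertion.

Since $\cC_{(2)}$ is a bounded complex of coherent sheaves, $H^*_{(2)}$ is finite-dimensional. It is therefore the space of $L^2$ harmonic forms for $D''$. By completeness and the identity $\Delta_\nabla=2\Delta_{D''}$ \cite{Z}, these are the $L^2$ harmonic forms for $\nabla$. By (H3) they represent $IH^*(X,\mathbf H)$.

\emph{Optimality for $p>2$.} Let $p\ge\frac{2r}{r-1}$, and let $k\ge2$ be minimal with $p\ge\frac{2k}{k-1}$; thus $k\le r$. Let $Y$ be the compactified modular curve of level $3$, and $\mathbf H_1$ the variation of its universal elliptic curve. Starting from $Y\times\mathbb P^{k-1}$, blow up $k-1$ points in succession, each on a deepest stratum of the boundary. We obtain a $k$-fold $X_k$ with a point $x$ on $k$ boundary components. Take $\mathbf H$ to be the pull-back of $\operatorname{Sym}^{k-1}\mathbf H_1$, and $Z=[k]$.

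At $x$ we have $N_j=m_jN$ with $m_j>0$. The space $V$ consists of the polynomials of degree $k-1$ in $v_+,v_-$, and $N$ is the derivation with $Nv_+=v_-$, $Nv_-=0$. We may take $|v_\pm|=y^{\pm1/2}$, where $y=\sum m_jy_j$. Then $B_Z$ is graded by the weight $w_Z$. Put
\[
\psi_j=v_-\zeta_j-\delta(v_+y_j/y),\qquad \psi=\psi_1\cdots\psi_{k-1}.
\]
Each $\psi_j$ is closed of weight $1$, satisfies $|\psi_j|\le Cy_jy^{-1/2}$, and $\sum m_j\psi_j=0$. So $\psi$ is a constant multiple of the product of any $k-1$ of the $\psi_j$. Where $y_i$ is the largest variable, omit $\psi_i$. This gives
\[
|\psi|^2e^{-\varphi}du\le Cy_i^{-k-1}\,dy_1\cdots dy_k,
\]
so $\psi\in B_Z(2,\frac12)$. Without growth conditions, $\psi$ is cohomologous to $v_-^{k-1}\zeta_1\cdots\zeta_{k-1}$. This element is not divisible by $\sum m_j\zeta_j$, so it is not exact in $K_Z$. Thus $[\psi]$ is a nonzero class of weight $k-1$.

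Now let $\phi\in B_Z(p,1/p)$ be closed of weight $k-1$. It is cohomologous to its pull-back by the translation $a1_Z$, whose norm is
\[
e^{a(k/p-(k-1)/2)}\,\|\phi\|_{O_{\rho+a}}\longrightarrow0\qquad(a\to\infty).
\]
These pull-backs also tend to $0$ in $B_Z(2,\frac12)$, where $\delta$ has closed range. So $\phi$ is exact there, and $[\psi]$ does not come from $B_Z(p,1/p)$.

By the minimality of $k$, the map $B_{Z'}(p,1/p)\to B_{Z'}(2,\frac12)$ is a quasi-isomorphism whenever $|Z'|<k$. By Lemma \ref{fourier}, the cohomology of the cone of $\cA_{(p)}\to\cA_{(2)}$ is supported on the finitely many $k$-fold points, and is nonzero at $x$. Hence $H^*_{(p)}\to H^*_{(2)}$ is not bijective.

\emph{Optimality for $p<2$.} Let $p\le\frac{2r}{r+1}$, and take the example above for the conjugate exponent $p'$. As $M$ is complete, compactly supported smooth forms are dense for the graph norms. So the polarization makes the global $L^p$ and $L^{p'}$ complexes adjoint. If $H^*_{(2)}\to H^*_{(p)}$ were bijective, the $L^p$ complex would have closed ranges. The transposed map $H^*_{(p')}\to H^*_{(2)}$ would then be bijective, which it is not.
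\end{proof}

\section{When holomorphic forms suffice}

\begin{proof}[Proof of Theorem C]
By Theorem A, the question is whether $\cC_{(p)}/\Omega_{(p)}$ is acyclic. Put $Q_Z=C_Z/L_Z$. By \S4, the graded pieces of a stalk of this quotient are quasi-isomorphic to $\cO^Z\otimes Q_Z\otimes\Lambda^Z$. So the condition is sufficient.

Conversely, suppose that some $Q_Z$ is not acyclic, and take $Z$ minimal. By Proposition \ref{frame}, $Q_Z$ is locally constant along $D_Z$ up to isomorphism. We may thus take $x$ on no further component, so that $Z=[\ell]$. The summands $Z'\ne Z$ form an acyclic subcomplex. Filter the quotient by the degree in the $ds_k$. We get a spectral sequence with
\[
E_1^{b,a}=\cO_{D_Z,x}\otimes H^a(Q_Z)\otimes\Lambda^b(ds).
\]
Here $d_1$ is the Koszul differential of the coefficients of the $ds_k$ in $\theta$. These are commuting nilpotent operators, so they have a nonzero common kernel on any nonzero module. For the least $a$ with $H^a(Q_Z)\ne0$, we get $E_2^{0,a}\ne0$. All later differentials into or out of this term vanish. Hence the quotient is not acyclic.

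Since $L_Z$ is the kernel of $d$ on the part of $C_Z$ without factors $f_{ij}$, we always have $H^0(Q_Z)=0$. So $H^0(L_Z)=H^0(C_Z)$, and $H^1(L_Z)\to H^1(C_Z)$ is injective. In the range of Theorem B, $C_Z$ has the cohomology of $\Pi_Z$, by Proposition \ref{crit}.

(i) For $|Z|\le1$ we have $Q_Z=0$. For $Z=\{1,2\}$, the complex $Q_Z$ is quasi-isomorphic to
\[
\big(K_{Z,Z}\big/(K_{Z,Z}\cap K_{Z,1}+K_{Z,Z}\cap K_{Z,2})\big)[-1],
\]
whose Euler characteristic is $-\nu(x)$. In degrees $a\ge2$, both $H^a(\Pi_Z)$ and $L_Z^{a+1}$ vanish. So $Q_Z$ has cohomology only in degree $1$, of dimension $\nu(x)$. The last assertion follows by comparing global Euler characteristics.

(ii) Here all weights lie in $[-1,1]$. Thus $N_iN_j=0$, $\Pi_Z=[V\to\bigoplus_jN_jV]$, and $\bigcap_j\ker N_j=\ker\sum_jN_j$. For $p=2$, the complex $L_Z$ is this common kernel, placed in degree $0$. So the criterion is that $V\to\bigoplus_jN_jV$ be onto, which is the rank condition. For $\frac{2r}{r+1}<p<2$, the coefficient of $\zeta_I$ in $L_Z$ is $\bigcap_JW^J_{|J|-2|I\cap J|}$, so $L_Z=\Pi_Z$. The injection on $H^1$ is then bijective by dimension, and there is no higher cohomology.

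(iii) Decompose $V$ into external tensor products of $\mathfrak{sl}_2$-modules. Then $L_Z$ and $\Pi_Z$ are sums of tensor products of the complexes $[W_0\to W_{-2}]$ and $[V\to NV]$ respectively. Both have cohomology only in degree $0$.
\end{proof}

\noindent{\bf Example.} Let $f:X_2\to Y$ be the blow-up of $Y\times\mathbb P^1$ at one point above a cusp, with the variation $f^*\mathbf H_1$. At the node $N_1=N_2$ has rank one, so $\nu=1$. The Euler characteristics of $\mathbb H^*(X_2,\Omega_{(2)})$ and $IH^*$ therefore differ by one. This contradicts Theorems A and B of \cite{JYZ}, and Conjecture 2 of \cite{JYZ2}.

In this example the two Hodge bundles have frames of squared norms $(y_1+y_2)^{\pm1}$ at the node. The last proposition of \cite[\S3]{JYZ} asserts that there are frames of squared norms $y_1^ay_2^b$, and this is where the argument there breaks down. Such frames do exist in the situation of Theorem C(iii).

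\begin{proof}[Proof of Theorem D]
First suppose that the $N_j$ with $j\in Z$ are positive multiples of one $N\ne0$, with weight filtration $W$. If $|Z|=2$, then $\nu=\dim\Gr_1^W$, which is the number of Jordan blocks of even size. Suppose that $|Z|=3$ and all blocks have odd size. Then
\[
L_Z=[\,W_0\to W_{-2}^{\oplus3}\to W_{-3}^{\oplus3}\to W_{-4}\,].
\]
A block of size $2k+1\ge3$ contributes $(k+1)-3k+3(k-1)-(k-1)=-1$ to the Euler characteristic of $L_Z$, and $0$ to that of $\Pi_Z$. A block of size one contributes $1$ to both. So $Q_Z$ is not acyclic. By Theorem C, $(*)$ fails whenever three components with such residues meet, and whenever two meet and $N$ has an even block.

Now let $N\ne0$ be the residue along a boundary divisor of some model, and let $k\le n$. Blow up a general point of that divisor, and continue as for $X_k$. This gives a point $x$ on exactly $k$ components, whose residues are all positive multiples of $N$.

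On any higher model, near a point above $x$, each $t_j$ is a unit times a monomial in the new boundary coordinates, and each new boundary coordinate occurs in some $t_j$. So the new residues are again positive multiples of $N$. Moreover, some point above $x$ lies on at least $k$ components. Otherwise, by compactness of the fibre, $(y_1,\dots,y_k)$ would stay within bounded distance of finitely many hyperplanes near $x$, which is absurd.

Taking $k=3$ proves the theorem for $n\ge3$. Taking $k=2$ proves the negative assertion for $n=2$, since $N_i+N_j$ is the residue along the blow-up of a crossing point.

Finally, let $n=2$ and suppose that all the blocks in question have odd size. Take a model dominating the blow-up of all crossing points. At a crossing point of this model, either both residues are positive multiples of one $N_i$, or one of them is a combination of $N_i$ and $N_j$ with positive coefficients. By (H1) we may number the two components so that $W^2=W^{12}$, and this filtration has only even weights. Then $W^{12}_c\subset W^2_b$ in each of the four terms $q(a,b,c)$ of $\nu$. So $\nu=0$.
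\end{proof}

\section*{Appendix: tame harmonic bundles}

Consider now an arbitrary tame harmonic bundle on $M$. This includes complex polarized variations of Hodge structure with any local monodromy. Let $E$ be the sheaf on $X$ of holomorphic sections which are $O(\prod|t_j|^{-\epsilon})$ for every $\epsilon>0$. We quote three results of Mochizuki \cite{M1}, with the section numbers of the arXiv version.

\medskip\noindent{\bf (T1)} (\S8). The sheaf $E$ is locally free and $\theta$ is logarithmic. Locally $E=\bigoplus_{b\in[0,1)^\ell}E_b$, splitting the parabolic filtrations by order of decay along the $D_j$. The coefficients of $\theta$ preserve these filtrations. The coefficient $A_j$ of $\zeta_j$ has constant eigenvalues along $D_j$.

\medskip\noindent{\bf (T2)} (\S\S3.7, 9--12). At $x'\in D$, let $V_{b,\alpha}$ be the generalized $\alpha$-eigenspace of the residues on $\Gr_bE_{x'}$, and let $N_j$ be their nilpotent parts. Then $(V_{b,\alpha},N_j)$ is the fibre at $\lambda=0$ of a polarized mixed twistor structure $S$ with morphisms $N_j:S\to S\otimes\cO(2)$. For generic $\lambda$, the fibre is a generalized eigenspace of the local monodromies of the associated flat $\lambda$-connection. Its $j$-th eigenvalue determines and is determined by $(b_j,\alpha_j)$, and $N_j$ is a fixed multiple of the logarithm of the unipotent part. The graded object $\Gr^WS$ comes from a nilpotent orbit.

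\medskip\noindent{\bf (T3)} (\S13.3). Take a frame compatible with the parabolic filtrations, with the eigenspaces of the residues, and with the weight filtrations $W^J$ on the parabolic graded pieces over $D_J$, for $J$ in a maximal chain. On the corresponding chamber, the metric is comparable to the diagonal metric with norms $|t|^b\exp(\frac12\sum a_Jw_J)$.

\medskip
Let $\Gr_0^JE$ be the graded piece over $D_J$ with $b_j=0$ for all $j\in J$. Define $\Omega_J$ by requiring that both a form and its image under $\theta$ have weight $<2|J|/p$ in $\Gr^J_0E\otimes\Omega_X^\bullet(\log D)$. Define $\cC_{(p)}$, $\cA_{(p)}$ and $\Phi$ as in \S1.

\begin{main}
Theorem A holds for every tame harmonic bundle. If $|\frac1p-\frac12|<\frac1{2r}$, the inclusion between $\cA_{(p)}$ and $\cA_{(2)}$ is a quasi-isomorphism, and $\mathbb H^*(X,\cC_{(p)})\simeq H^*_{(p)}$ is the space of $L^2$ harmonic forms.
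\end{main}

\begin{proof}
We use that morphisms of mixed twistor structures are strict for $W$ and have constant rank \cite{Si}. Apply this first to the commutators with the $N_j$ on $\operatorname{Hom}(\Gr^WS,S)$. It shows that the identity of the graded fibre at $0$ lifts to an isomorphism commuting with the $N_j$. So each $(V_{b,\alpha},N_j)$ is isomorphic to the monodromy data of a nilpotent orbit. Adding the conjugate orbit makes it real. Thus Propositions \ref{noncrit} and \ref{crit} apply to $V_{b,\alpha}$.

\emph{The frame.} Choose an integer $e$ and, for each $j$, a strictly increasing map $b_j\mapsto\tilde b_j$ from the parabolic weights to $\{0,\dots,e-1\}$. On the cover $t_j=\tau_j^e$ put $\widetilde E=\bigoplus\tau^{-\tilde b}E_b$. The $A_j$ are holomorphic on $\widetilde E$. The fibre of $\widetilde E$ above a point $x'$ is $\Gr E_{x'}$, on which the $A_j$ with $t_j(x')=0$ act as the graded residues. Put $V=\Gr E_x$.

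For $x'\in D_Z$, let $\cY_Z(x')$ be the space of linear maps $V\to\Gr E_{x'}$ commuting with $A_j$ for $j\in Z$. By (T2), this is the fibre at $0$ of the kernel of a morphism of mixed twistor structures. So its dimension can be computed at a generic $\lambda$. There it depends only on the monodromies around the $D_j$, $j\in Z$, of one local system on $U\setminus D$. Hence the dimension is independent of $x'$.

By Lemma \ref{ext}, the identity of $V$ extends to a section $g$ of all the $\cY_Z$. Average $g$ over the Galois group. Let $E=\bigoplus E^\alpha$ be the local $\theta$-invariant decomposition according to the eigenvalues of the $A_j$ at $x$, with projectors $\pi_\alpha$. Replace $g$ by $\sum\pi_\alpha\,g\,\pi_\alpha(x)$. Then $g$ descends to a trivialization $E=\cO\otimes\bigoplus V_{b,\alpha}$, compatible with the parabolic filtrations and the $E^\alpha$, in which the graded residue along $D_j$ is the constant $\alpha_j+N_j$. By (T3), the metric is comparable to $\bigoplus|t|^b|\cdot|_u$.

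Lemma \ref{bdd} holds for endomorphisms which preserve the parabolic filtrations and preserve the $W^J$ on the graded pieces. Indeed, an entry from $V_b$ to $V_{b'}$ with $b_i\ne b_i'$ gains a positive power of $|t_i|$, and the other entries are treated as before. Lemma \ref{int} holds as well, since a factor $|t_j|^{b_j}$ with $b_j>0$ absorbs all powers of $y_j$.

\emph{The summands with $\alpha\ne0$.} If $\alpha_j\ne0$, then $A_j^{-1}$ is bounded on $E^\alpha$ and preserves the weight conditions. The operator $A_j^{-1}\iota_{t_j\partial/\partial t_j}$ contracts the $E^\alpha$-parts of both $\cC_{(p)}$ and $\cA_{(p)}$.

\emph{The summand with $\alpha=0$.} Here $\theta$ is bounded. Give the Fourier mode $\mu$ of a coefficient in $V_{b,0}$ the frequency $\mu+b$, and define $A^\varepsilon$ by the signs of the frequencies. The field $\theta$ does not lower frequencies, since it preserves the parabolic filtrations. After multiplying the coefficients by $|t|^b$, the operator $\overline t_j\,\partial/\partial\overline t_j$ acts as $-\frac12(\partial_{y_j}+\mu_j+b_j)$. On frequencies of one sign, the multiplier $e^{-|\mu_j+b_j|\tau}$ has norm at most $Ce^{-c\tau}$ for some $c>0$. So the proof of Lemma \ref{fourier} applies.

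The graded piece indexed by $Z$ is now the sum, over those $b$ which vanish on $Z$, of the pieces of \S\S4--5 for $V_{b,0}$. In $\cO^Z$ one requires divisibility only by the $t_j$ with $j\notin Z$ and $b_j=0$. The proof of Theorem A and the first part of the proof of Theorem B then apply to each of these pieces.
\end{proof}

\end{document}
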